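\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Universality of the thermal Casimir force\\[1mm] for conductors, insulators and superconductors}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

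In 1948 Casimir obtained the attraction between two metallic plates by treating them as boundary conditions for the electromagnetic field \cite{Cas}. At inverse temperature $\beta$ and large separation $d$, this treatment gives a force $-\zeta(3)/4\pi\beta d^3$ per unit surface, shared equally between static electric and static magnetic fluctuations. The Lifshitz theory \cite{Lif} keeps or discards the magnetic half according to whether the metal is given a plasma or a Drude response. Models with mobile charges \cite{FJT,JS,BM05} give the electric half only. The central result of the lecture notes of Martin and Buenzli \cite{MB} is that two slabs of quantum plasma coupled to radiation attract with the force
\begin{equation}\label{law}
f(d)=-\frac{\zeta(3)}{8\pi\beta d^3}+\cO(d^{-4}).
\end{equation}
These authors later included quantum statistics and quantized photons in \cite{BM08}, which is the closest earlier work.

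Their derivations rearrange Mayer series whose convergence is unknown, and they take each plate to be a homogeneous conducting fluid obeying the screening sum rules. We know of no published proof of the law for an interacting system. The hypotheses also leave out the two kinds of plates for which the answer is least evident. For an insulator, the Debye--H\"uckel theory of thermally excited carriers points to the leading term of (\ref{law}) \cite{Pit}, but this has been disputed \cite{Mos}. For a superconductor, macroscopic theory retains the magnetic half because of the Meissner effect \cite{Bim}.

Here we prove the law, with remainder $\cO(d^{-4+\eta})$ for any $\eta>0$, for charge-symmetric quantum plasmas on a lattice. Screening is derived and not assumed, and the plates may be disordered or one layer thick. For bosons coupled to the quantized field, and for fermions with Coulomb forces, the proof covers \emph{all temperatures, densities and couplings}, hence every phase. For fermions coupled to the field it covers the semi-classical regime, and beyond it every phase with bounded paramagnetic susceptibility.

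Section 2 describes the model and states the result. Section 3 reduces the force to static fluctuations and bounds the charge fluctuations from above, by the Gaussian domination argument of Fr\"ohlich and Park \cite{FP} (see also \cite{KK}).

Section 4 gives the matching lower bound. It rests on the fact that a unit charge can be inserted at a finite cost in energy. Bounding fluctuations by particle insertion goes back to Ginibre \cite{Gin} for classical gases. For quantum systems with short-range forces, lower bounds on variances and the use of frequency filters are found in \cite{AAKS}. Our problem requires the sharp constant, in the presence of Coulomb forces and photons.

Section 5 shows that the magnetic half is absent, because a flux quantum can also be threaded through a plate at finite cost. The physical ingredients are the flux periodicity of Byers and Yang \cite{BY} and the finite energy of a vortex in a film, noted by Pearl \cite{Pearl}. Both insertion arguments have the form of Barankin's variance bound in statistics \cite{Bar}. The force is computed in section 6.

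\section{The model and the result}

\subsection{The model}

We use Gaussian units in which $\hbar$, the elementary charge and the lattice mesh equal $1$. The plates consist of the sites $\br_i=(x_i,\by_i)$ of
\[
\Lambda_A=\{-a,\dots,-1\}\times\{1,\dots,L\}^2,\qquad
\Lambda_B=\{d+1,\dots,d+b\}\times\{1,\dots,L\}^2,
\]
with integers $a,b\ge1$ and real $d$. There are two species, of charge $\gamma=\pm1$, which are both fermions or both hard-core bosons. Their annihilation operators are $\psi_{i\gamma m}$, where $m$ runs over a fixed finite set of orbitals (spin or band). We write $n_{i\gamma}$ for the collection of occupation numbers $n_{i\gamma m}\in\{0,1\}$, and $q_i=\sum_{\gamma,m}\gamma\, n_{i\gamma m}$.

Each charge has a smooth radial form factor $u\ge0$ with integral $1$ and support in $|\br|\le1/8$. The Coulomb matrix
\[
v_{ij}=\iint d\br\,d\br'\,\frac{u(\br-\br_i)\,u(\br'-\br_j)}{|\br-\br'|}
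\]
then equals $1/|\br_i-\br_j|$ for $i\ne j$. A \emph{jump} $\alpha$ takes a particle of species $\gamma$ from the orbital $m'$ of a site $j$ to the orbital $m$ of a nearest neighbour $i$ in the same plate. It carries the current $\bj_\alpha(\br)=\gamma\int_{\br_j}^{\br_i}d\mathbf{s}\,u(\br-\mathbf{s})$. The Hamiltonian is $H=H_0+K$, with
\begin{gather}
H_0=\sum_{i,\gamma}\epsilon_i(n_{i\gamma})+\frac12\sum_{i,j}v_{ij}q_iq_j+H_0^{\rm rad},\\
K=\sum_\alpha k_\alpha,\qquad
k_\alpha=-J_\alpha\exp\Big(\frac ic\int d\br\;\bj_\alpha\cdot\mathbf{A}\Big)\,\psi^*_{i\gamma m}\psi_{j\gamma m'} .
\end{gather}
Here $\mathbf{A}$ is the quantized vector potential in the Coulomb gauge, in a periodic box of side $R$, and $H_0^{\rm rad}$ is its free Hamiltonian.

The real functions $\epsilon_i$ contain the chemical potentials and any on-site interaction between like particles. The amplitudes $J_\alpha$ are real and unchanged when the jump is reversed. We assume \emph{charge symmetry}: neither $\epsilon_i$ nor $J_\alpha$ depends on $\gamma$. Otherwise they are arbitrary, uniformly bounded, and may vary from site to site. We set $J=\sup|J_\alpha|$. The ensemble is grand canonical, and the symmetry makes each plate neutral on average.

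The force per unit surface is
\begin{equation}
f_L(d)=\frac1{\beta L^2}\frac{\partial}{\partial d}\ln Z,\qquad
Z=\lim_{R\to\infty}\frac{\operatorname{Tr}e^{-\beta H}}{\operatorname{Tr}_{\rm rad}e^{-\beta H_0^{\rm rad}}},
\end{equation}
and $f(d)$ denotes any limit point of $f_L(d)$ as $L\to\infty$. Constants $C$, and those implied by $\cO$, may depend on the parameters of the model and on $\eta$, but not on $R$, $L$ or $d$. Throughout, $d$ is large.

\subsection{Statement of the result}

Let $\theta_{ij}=-\theta_{ji}$ be a static external vector potential on the bonds, and let $\curl\theta$ be its flux through the plaquettes. Multiply each $k_\alpha$ by $e^{is\gamma\theta_{ij}}$ and define the magnetic response
\[
Q(\theta)=-\partial_s^2\ln Z\big|_{s=0}.
\]
It is positive for a diamagnet. We say that the \emph{paramagnetic susceptibility is bounded} if, with Euclidean norms and for all $\theta$,
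\begin{equation}\label{M}
Q(\theta)\ge-C\|\curl\theta\|^2 .
\end{equation}
This puts no limit on diamagnetism, so it does not exclude a Meissner effect.

\begin{theorem}
For every $\beta<\infty$ and $\eta>0$,
\begin{equation}\label{main}
f(d)=-\frac{\zeta(3)}{8\pi\beta d^3}+\cO(d^{-4+\eta}),\qquad d\to\infty,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] either statistics, with Coulomb forces only ($\mathbf{A}=0$);
\item[(b)] bosons with $J_\alpha\ge0$, coupled to the quantized field;
\item[(c)] either statistics, coupled to the quantized field, if $J\le J_0$, where $J_0>0$ depends on the other parameters but not on $L$ or $d$;
\item[(d)] either statistics, coupled to the quantized field, whenever (\ref{M}) holds.
\end{itemize}
\end{theorem}

Since $J$ plays the role of $\hbar^2/2m$, case (c) is the semi-classical regime. The fermion models include electron--hole plasmas with an arbitrary gap. They also include the half-filled Hubbard model with its Coulomb tail, the two species being the spin-up electrons and the spin-down holes. The boson models of case (b) are expected to behave as superconductors at low temperature and large hopping.

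\section{The path integral representation}

\subsection{World lines}

Expanding in powers of $K$ and tracing over the photons gives
\begin{equation}
Z=\int\mu(d\cL)\,e^{-\cS(\cL)} .
\end{equation}
A path $\cL$ is a periodic history of the occupation numbers on $[0,\beta]$, with jumps $\alpha_l$ at times $\tau_l$. The real measure $\mu$ contains the factors $J_\alpha$, the on-site energies $\epsilon_i$ and the fermionic signs. The number of jumps has finite exponential moments under $|\mu|$. This justifies the limit $R\to\infty$ and the differentiations below. Charge symmetry means that $\mu=\nu\otimes\nu$, with one factor for each species.

Let $\rho_n$ and $\bj_n$ be the integrals against $e^{i\omega_n\tau}d\tau$, $\omega_n=2\pi n/\beta$, of the densities $\sum_iq_i(\tau)u(\br-\br_i)$ and $\sum_l\delta(\tau-\tau_l)\bj_{\alpha_l}(\br)$. Then
\begin{align}
\cS&=\frac{2\pi}\beta\sum_n\int\frac{d\mathbf{p}}{(2\pi)^3}
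\Big[\frac{|\hat\rho_n|^2}{p^2}+\frac{|\hat{\bj}^{\rm tr}_n|^2}{c^2p^2+\omega_n^2}\Big]\label{S1}\\
&=\frac1{2\beta}\sum_n\iint d\br\,d\br'\,\frac{e^{-|\omega_n||\br-\br'|/c}}{|\br-\br'|}
\Big[\rho_n^*(\br)\rho_n(\br')+\frac{\bj_n^*(\br)\cdot\bj_n(\br')}{c^2}\Big],\label{S2}
\end{align}
where tr denotes the transverse part. The second form follows from the continuity equation, which gives $|\hat{\bj}_n|^2=|\hat{\bj}_n^{\rm tr}|^2+\omega_n^2|\hat\rho_n|^2/p^2$.

Brackets denote both thermal averages and normalized path averages. For a real function $g$ on the sites we set $q(g)=\sum_ig_iq_i$ and write $\bar q(g)$ for its average over $\tau$. The change of $q(g)$ in the jump $\alpha$ is $\nabla_\alpha g=\gamma(g_i-g_j)$. We also let $N(\theta)$ be the sum of $\gamma\theta_{ij}$ over the jumps of the path. All three quantities $q(g)$, $\bar q(g)$, $N(\theta)$ have mean zero by symmetry. Convexity of $\ln\operatorname{Tr}\exp$ gives
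\begin{equation}\label{fsum}
\avg{\bar q(g)^2}\ge0,\qquad
Q(\theta)=\avg{N(\theta)^2}\le\beta\|\partial_s^2K\|\le C\|\theta\|^2 .
\end{equation}
In case (b) the measure $\mu$ is positive, so $Q\ge0$ and (\ref{M}) holds.

\subsection{Reduction of the force to static fluctuations}

We have $f_L=-\avg{\partial_d\cS}/\beta L^2$, and only the terms of (\ref{S2}) that link the two plates depend on $d$. Their averages are time integrals of two-point functions of the bounded operators $q_i$ or $k_\alpha$. These are bounded by H\"older's inequality for traces. The terms $n\neq0$ therefore contribute an amount exponentially small in $d$, uniformly in $L$.

For $n=0$ we use the Poisson kernel $P_x(\by)=x/[2\pi(x^2+y^2)^{3/2}]$, whose Fourier transform is $e^{-kx}$. Put $p_{\bz}(\br)=P_{|x-d/2|}(\by-\bz)$. For $x<d/2<x'$,
\[
\partial_{x'}\frac1{|\br-\br'|}=-2\pi P_{x'-x}(\by-\by')=-2\pi\int d\bz\;p_{\bz}(\br)\,p_{\bz}(\br').
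\]
The function $p_{\bz}$ is harmonic near the plates, so smearing with $u$ does not change it. Let $g^A_{\bz}$ be its restriction to the sites of $A$. Let $\theta^A_{\bz l}$, $l=1,2,3$, be the integrals of $p_{\bz}\,dr_l$ along the bonds of $A$. With the same definitions for $B$, the static force is the sum of
\begin{align}
f_L^{\rm el}&=\frac{2\pi}{L^2}\int d\bz\,\avg{\bar q(g^A_{\bz})\,\bar q(g^B_{\bz})},\label{fel}\\
f_L^{\rm mag}&=\frac{2\pi}{\beta^2c^2L^2}\sum_{l=1}^3\int d\bz\,\avg{N(\theta^A_{\bz l})\,N(\theta^B_{\bz l})}.\label{fmag}
\end{align}
In case (a) the whole force is given by (\ref{fel}) with $q$ in place of $\bar q$. Sections 3.3 and 4 apply to that case with the photon terms deleted.

\subsection{Upper bounds on charge fluctuations}

Write (\ref{S1}) as $\cS=\frac12\|\xi\|^2$. Here $\xi=(\rho,\bj^{\rm tr})$ lies in the real Hilbert space $\cH$ of all charge densities and transverse currents of finite action. Let $\Phi$ be the standard Gaussian process on $\cH$, so that $e^{-\cS}$ is the mean of $e^{i\Phi(\xi)}$.

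The two species enter $\xi$ with opposite signs. Hence
\[
\int\mu(d\cL)\,e^{i\Phi(\xi)}=\Big|\int\nu(d\cL_+)\,e^{i\Phi(\xi_+)}\Big|^2\ge0,
\]
where $\xi_+$ is the part due to the positive species. Let $\EE$ be the expectation for the Gaussian measure reweighted by this function. For $h\in\cH$, Gaussian integration gives
\begin{equation}\label{dual}
\avg{e^{(h,\xi)}}=e^{\|h\|^2/2}\,\EE e^{-i\Phi(h)}\le e^{\|h\|^2/2},\qquad
\avg{(h,\xi)^2}=\|h\|^2-\EE\,\Phi(h)^2 .
\end{equation}

Suppose that $g_i=(u*G)(\br_i)$, where $G$ vanishes at infinity, and put $\cE(G)=\frac1{4\pi}\int|\nabla G|^2$. The Cauchy--Schwarz inequality in Fourier space gives
\begin{equation}\label{CS}
q(g)^2\le\cE(G)\sum_{i,j}v_{ij}q_iq_j\qquad\text{for all real }q_i .
\end{equation}
Thus $\bar q(g)=(h,\xi)$ with $\|h\|^2\le\cE(G)/\beta$, and
\begin{equation}\label{upper}
\avg{e^{\bar q(g)}}\le e^{\cE(G)/2\beta},\qquad \beta\avg{\bar q(g)^2}\le\cE(G).
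\end{equation}
Any $g$ can be represented by a sum $G$ of disjoint bumps with $\cE(G)\le C\|g\|^2$. Taking $g=q$ in (\ref{CS}) then shows that $v\ge v_0>0$ as a matrix, uniformly in $L$ and $d$.

To pass to equal times we use an imaginary gauge transformation, as in \cite{MS}. Along a path,
\[
q(g)\big|_{\tau=0}=\bar q(g)+\sum_l\frac{\tau_l}{\beta}\nabla_{\alpha_l}g .
\]
So $\operatorname{Tr}e^{q(g)}e^{-\beta H}$ is the trace of the imaginary-time evolution generated by
\[
H-\beta^{-1}q(g)+\sum_\alpha\big(e^{\tau\nabla_\alpha g/\beta}-1\big)k_\alpha .
\]
Reversing a jump replaces $k_\alpha$ by its adjoint and changes the sign of $\nabla_\alpha g$. The self-adjoint part of the last sum is therefore obtained by replacing the exponential with a hyperbolic cosine. Trotter's formula and H\"older's inequality give the first of the bounds
\begin{equation}\label{equal}
\avg{e^{q(g)}}\le\avg{e^{\bar q(g)}}\,e^{C\sum_\alpha(\cosh\nabla_\alpha g-1)},\qquad
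\avg{q(g)^2}\le\avg{\bar q(g)^2}+C\sum_\alpha(\nabla_\alpha g)^2 ,
\end{equation}
and the second is its second order in $g$. The proofs of (\ref{upper}) and (\ref{equal}) also apply at finite $R$.

\section{Perfect screening: insertion of a charge}

Put $r_{ij}=1+|\br_i-\br_j|$ and $\ell_{ij}=r_{ij}^{-2}\ln(1+r_{ij})$. The position of a jump is its arrival site. In this section $R$ is finite, and large enough depending on $L$ and $d$. We construct bounded operators $S_i$ such that, for all real $g$,
\begin{align}
|\avg{S_i\,q(g)}-g_i|&\le C\,\frac{|g_i|}d+C\sum_\alpha\frac{|\nabla_\alpha g|}{r_{i\alpha}^2},\label{Sa}\\
|\avg{S_iS_j^*}-\beta v_{ij}|&\le Cd^{\eta/2}\,(\ell_{ij}+d^{-2}).\label{Sb}
\end{align}
The first relation says that $S_i$ adds a unit charge at $i$. The second says that two added charges are correlated through the bare Coulomb potential, whatever the phase.

\subsection{Propagation bounds}

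Write $V(t)=e^{itH}Ve^{-itH}$, and $V^0(t)$ for the evolution under $H_0$. A \emph{site operator} is a product of creation and annihilation operators at one site. Let each of $V,V'$ be a site operator or a jump operator $k_\alpha$. Let $i,j$ be their positions and $e_V,e_{V'}$ the total charges they add (zero for a jump). We claim that
\begin{equation}\label{LR}
\big\|V(t)V'\mp e^{ie_Ve_{V'}v_{ij}t}\,V'V(t)\big\|\le Ce^{C|t|}\times
\begin{cases}r_{ij}^{-3}&\text{for two jumps},\\ r_{ij}^{-2}&\text{for one jump},\\ \ell_{ij}&\text{for no jump}.\end{cases}
\end{equation}
The lower sign applies to two odd fermion operators. This is a Lieb--Robinson bound of the commutator-bounded type \cite{LR}, modified by a Coulomb phase.

A ball of radius $r\ge1$ contains at most $Cr^2$ sites. Splitting each sum according to whether $l$ is closer to $i$ or to $j$ gives
\begin{equation}\label{conv}
\sum_lr_{il}^{-3}r_{lj}^{-p}\le Cr_{ij}^{-p}\quad(p=2,3),\qquad
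\sum_lr_{il}^{-2}r_{lj}^{-2}\le C\ell_{ij}.
\end{equation}

\subsubsection{The free evolution}

If $V$ and $V'$ share no site, then $V^0(t)V'=\pm e^{i\vartheta}V'V^0(t)$ with a real number $\vartheta$. The Coulomb part of $\vartheta$ is $t$ times the interaction energy of the two changes of charge. It equals $e_Ve_{V'}v_{ij}t$ for two site operators. It is $\cO(|t|r_{ij}^{-2})$ for one jump and $\cO(|t|r_{ij}^{-3})$ for two.

For two jumps there is also the commutator of the free fields,
\[
4\pi\int\frac{d\mathbf{p}}{(2\pi)^3}\,\frac{\sin cpt}{cp}\;\hat{\bj}^{{\rm tr}*}_\alpha\cdot\hat{\bj}_{\alpha'} .
\]
By Kirchhoff's formula, the multiplier $\sin(cpt)/cp$ acts as $t$ times the mean over a sphere of radius $c|t|$. The field $\bj^{\rm tr}_\alpha$ is bounded and decays as the inverse cube of the distance. Hence
\begin{equation}\label{phase}
|1-e^{i\vartheta}|\le C(1+|t|)^4\,r_{ij}^{-p},
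\end{equation}
with $p=3$ for two jumps and $p=2$ for one. This bound persists for large finite $R$. Indeed the mode sums converge uniformly on bounded time intervals, and (\ref{phase}) is trivial once $|t|$ exceeds the diameter of the system.

\subsubsection{The full evolution}

Fix $t>0$; negative times are treated in the same way. The operator $\Pi(s)=e^{isH}V^0(t-s)e^{-isH}$ interpolates between $V^0(t)$ and $V(t)$. Let $K'$ be the sum of the $k_\alpha$ that share a site with $V$, and let $\sum'$ run over the other jumps. Then
\[
[K,V^0(t-s)]=\Big(K'+{\sum_\alpha}'(1-e^{i\vartheta_\alpha})k_\alpha\Big)V^0(t-s)-V^0(t-s)K' .
\]
The operator in parentheses is self-adjoint, since $\vartheta_\alpha$ changes sign when $\alpha$ is reversed. Thus $\dot\Pi=iG_1\Pi-i\Pi G_2$, where the self-adjoint operators $G_1,G_2$ are this parenthesis and $K'$, evolved to time $s$.

For a constant $\varsigma$ of modulus one, $\Xi=\Pi V'-\varsigma V'\Pi$ satisfies
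\[
\dot\Xi=iG_1\Xi-i\Xi G_2+i\varsigma[G_1,V']\Pi-i\Pi[G_2,V'] .
\]
The first two terms preserve the norm. Therefore
\begin{equation}\label{iter}
\|\Xi(t)\|\le\|\Xi(0)\|+C\int_0^tds\,(1+t-s)^4\sum_\alpha r_{i\alpha}^{-p'}\,\|[k_\alpha(s),V']\|,
\end{equation}
where $p'=3$ if $V$ is a jump and $p'=2$ otherwise.

Take first $V=k_\alpha$ and $\varsigma=1$. Put $y(t)=\max_\alpha r_{\alpha j}^p\|[k_\alpha(t),V']\|$, with $p$ as in (\ref{phase}). By (\ref{conv}) and (\ref{iter}),
\[
y(t)\le C(1+t)^4+C\int_0^tds\,(1+t-s)^4y(s).
\]
Multiply by $e^{-C't}$, with $C'$ so large that $C\int_0^\infty(1+s)^4e^{-C's}ds\le\frac12$. This yields $y(t)\le Ce^{C't}$, which proves the first two lines of (\ref{LR}).

For site operators at $i\ne j$ take $\varsigma=\pm e^{ie_Ve_{V'}v_{ij}t}$, so that $\Xi(0)=0$. The third line then follows from the second, (\ref{iter}) and (\ref{conv}). For $i=j$ it is trivial.

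\subsection{The insertion operator}

Let $\psi_i^+$ create a positive particle in the first orbital of site $i$, and let $\psi_i^-$ be its adjoint. For both statistics, $\sum_{\sigma=\pm}\psi_i^{-\sigma}\psi_i^\sigma=1$. We have no uniform bound on $e^{\beta H}\psi_i^\sigma e^{-\beta H}$. We therefore filter out the high frequencies of $\psi_i^\sigma$, and then restore this normalization.

\subsubsection{Frequency filter}

Let $\hat w_0(\omega)=\int dt\,w_0(t)e^{i\omega t}$ be smooth and even, with values in $[0,1]$, equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Set
\[
w(t)=\Omega\,w_0(\Omega t)\,e^{-t^2},\qquad \Omega=\frac{\eta}{12\beta}\ln d .
\]
The function $w$ is entire, and
\begin{equation}\label{w}
\int dt\,|w(t)|\,|t|^ne^{C|t|}=\cO(\Omega^{-n}),\qquad
|w(t+i\beta)|\le C\Omega\,d^{\eta/4}e^{-t^2}.
\end{equation}
Its transform $\hat w$ is the convolution of $\hat w_0(\omega/\Omega)$ with a Gaussian probability density of variance $2$. So $0\le\hat w\le1$, and $1-\hat w(\omega)\le2e^{-\Omega^2/4}$ for $|\omega|\le\Omega$.

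Define
\begin{equation}\label{Y}
Y_i^\sigma=\int dt\,w(t)\psi_i^\sigma(t),\qquad
\tilde Y_i^\sigma=\int dt\,w(t+i\beta)\psi_i^\sigma(t).
\end{equation}
A shift of the contour gives $Y_i^\sigma e^{-\beta H}=e^{-\beta H}\tilde Y_i^\sigma$. By cyclicity of the trace, for bounded $X$ and $V$,
\begin{equation}\label{KMS}
\avg{(\tilde Y_i^\sigma X-XY_i^\sigma)V}=\avg{X[V,Y_i^\sigma]} .
\end{equation}

\subsubsection{Normalization}

Split $v_{ij}=v^<_{ij}+v^>_{ij}$, where $v^>_{ij}=(u*G_i^>)(\br_j)$ and $G_i^>=\min(d^{-2},|\br-\br_i|^{-1})$. Then $0\le v^>_{ij}\le d^{-2}$, and $v^<_{ij}$ vanishes beyond the distance $d^2+1$. Both parts have gradients $\cO(r_{ij}^{-2})$. The potential at $i$ splits accordingly into $\phi_i^<=\sum_jv^<_{ij}q_j$ and $\phi_i^>=\sum_jv^>_{ij}q_j$.

We have $\cE(G_i^>)=d^{-2}$, while the potential of the smeared unit charge has $\cE=v_{ii}$. So (\ref{upper}) and (\ref{equal}) give
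\begin{equation}\label{mom}
\avg{(\phi_i^>)^2}\le Cd^{-2},\qquad \avg{e^{\lambda|\phi_i^<|}}\le C_\lambda\quad\text{for every }\lambda>0 .
\end{equation}

Drop the index $i$ for a moment. One has $[H_0,\psi^\sigma]=\psi^\sigma(\Delta^\sigma+\sigma\phi^>)$, where $\Delta^\sigma$ is $\sigma\phi^<$ plus a bounded function of the occupation numbers at $i$. Put
\begin{equation}\label{D}
D^\sigma_s=[K,\psi^\sigma e^{is\Delta^\sigma}]
=[K',\psi^\sigma e^{is\Delta^\sigma}]+{\sum_\alpha}'\big(1-e^{is\sigma\nabla_\alpha v^<_{i\cdot}}\big)k_\alpha\,\psi^\sigma e^{is\Delta^\sigma},
\end{equation}
where $K'$ contains the jumps that touch $i$. The sum is cut off at distance of order $d^2$, so $\|D_s^\sigma\|\le C(1+|s|\ln d)$. Differentiating $(\psi^\sigma e^{i(t-s)\Delta^\sigma})(s)$ with respect to $s$ gives
\[
\psi^\sigma(t)=\psi^\sigma e^{it\Delta^\sigma}+i\int_0^tds\,D^\sigma_{t-s}(s)
+i\sigma\int_0^tds\,\big(\psi^\sigma e^{i(t-s)\Delta^\sigma}\phi^>\big)(s).
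\]
Consequently $\sum_\sigma\psi^{-\sigma}Y^\sigma=1+E+T$, with
\begin{align}
E&=i\sum_\sigma\psi^{-\sigma}\int dt\,w(t)\int_0^tds\,D^\sigma_{t-s}(s),\label{E}\\
T&=\sum_\sigma\psi^{-\sigma}\Big[\psi^\sigma\big(\hat w(\Delta^\sigma)-1\big)
+i\sigma\int dt\,w(t)\int_0^tds\,\big(\psi^\sigma e^{i(t-s)\Delta^\sigma}\phi^>\big)(s)\Big].\nonumber
\end{align}

The operator $E$ is small in norm. By (\ref{w}), $\|E\|\le C(\Omega^{-1}+\Omega^{-2}\ln d)\le\frac12$ for large $d$.

The operator $T$ is much smaller, but in the mean. In each of its terms the small factor stands on the right, so
\[
\avg{T^*T}\le C\sum_\sigma\avg{(1-\hat w(\Delta^\sigma))^2}+C\avg{(\phi^>)^2}
\le Ce^{-\Omega^2/2}+C_\lambda e^{-\lambda\Omega}+Cd^{-2}.
\]
With $\lambda=24\beta/\eta$ this is $\cO(d^{-2})$.

We now define
\begin{equation}\label{S}
X_i^\sigma=(1+E_i)^{-1}\psi_i^{-\sigma},\qquad
M_i=\sum_\sigma X_i^\sigma Y_i^\sigma,\qquad
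S_i=\sum_\sigma\sigma\big(\tilde Y_i^\sigma X_i^\sigma-X_i^\sigma Y_i^\sigma\big).
\end{equation}
Since $M_i-1=(1+E_i)^{-1}T_i$, and by (\ref{KMS}),
\begin{equation}\label{norm}
\avg{(M_i-1)^*(M_i-1)}\le Cd^{-2},\qquad
\avg{S_iV}=\sum_\sigma\sigma\avg{X_i^\sigma[V,Y_i^\sigma]} .
\end{equation}

\subsection{Correlations of the inserted charges}

\subsubsection{Proof of (\ref{Sa})}

The time derivative of $q(g)$ is $-i\sum_\alpha(\nabla_\alpha g)k_\alpha$. Hence (\ref{LR}) gives
\[
[q(g),\psi_i^\sigma(t)]=\sigma g_i\psi_i^\sigma(t)+\cO\Big(e^{C|t|}\sum_\alpha|\nabla_\alpha g|\,r_{i\alpha}^{-2}\Big).
\]
Insert this in (\ref{norm}). The main term is $g_i\avg{M_i}=g_i(1+\cO(d^{-1}))$, and (\ref{Sa}) follows.

\subsubsection{Proof of (\ref{Sb})}

Call \emph{current at $j$} a sum $F_j=\sum_\alpha\kappa_\alpha k_\alpha$ over $r_{j\alpha}\le2d^2$, with $|\kappa_\alpha|\le r_{j\alpha}^{-2}$. Its norm is $\cO(\ln d)$. The time derivative of $\phi_j^<$ is a bounded multiple of such a current. Let $V'$ be a site operator at $i$, a current at $i$, or $\phi_i^<$, with $e_{V'}=0$ in the last two cases. Then
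\begin{equation}\label{blocks}
[F_j(t),V']=\cO(e^{C|t|}\ell_{ij}),\qquad
[\phi_j^<(t),V']=e_{V'}v^<_{ij}V'+\cO(e^{C|t|}\ell_{ij}).
\end{equation}
Indeed, for a site operator or a current $V'$, the first relation follows from (\ref{LR}) and (\ref{conv}). The second holds at $t=0$ by direct computation, and the first controls its time derivative. Exchanging $i$ and $j$ in the second relation gives the first for $V'=\phi_i^<$, and then the second for this $V'$ as well.

By Duhamel's formula, moving $e^{is\phi_j^<(t)}$ past $V'$ produces the phase $e^{ise_{V'}v_{ij}^<}$, with $|s|$ times the error in (\ref{blocks}).

By (\ref{Y}) and (\ref{D})--(\ref{S}), $S_j$ is built from time-evolved site operators, currents and exponentials of $\phi_j^<$. The operations used are products of a bounded number of factors, time integrals, and the inversion of $1+E_j$. The Gaussian in $w$ absorbs all the factors $e^{C|t|}$. We write $\cO_*(x)$ for a term of norm at most $Cd^{\eta/4}(\ln d)^Cx$.

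For real $z$, let $E_j[z]$, $Y_j^\sigma[z]$ and $\tilde Y_j^\sigma[z]$ be obtained by inserting $e^{i\sigma zt}$ in the $t$-integrals of (\ref{E}) and (\ref{Y}). We still have $\|E_j[z]\|\le\frac12$, so (\ref{S}) defines $X_j^\sigma[z]$ and $S_j[z]$. The operator $S_j[z]$ and its first two derivatives in $z$ are $\cO_*(1)$.

Now move $\psi_i^{\sigma'}(t')$ from the right of $S_j$ to its left, and put $z=\sigma'v_{ij}$. By (\ref{LR}) and (\ref{blocks}):
\begin{itemize}
\item a factor $\psi_j^{\pm\sigma}(s)$ gives the phase $e^{\pm i\sigma z(s-t')}$;
\item a factor $e^{i(t-s)\Delta_j^\sigma}$, at any time, gives $e^{i\sigma z(t-s)}$, the replacement of $v^<_{ij}$ by $v_{ij}$ costing at most $|t-s|d^{-2}$;
\item a current gives no phase.
\end{itemize}
The statistical signs cancel in pairs, and so does the dependence on $t'$. In each term the total phase is $e^{i\sigma zt}$. The resolvent identity transfers the relation from $E_j$ to $(1+E_j)^{-1}$. We obtain
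\begin{equation}\label{twist}
S_j\,\psi_i^{\sigma'}(t')=\psi_i^{\sigma'}(t')\,S_j[\sigma'v_{ij}]+\cO_*\big(e^{C|t'|}(\ell_{ij}+d^{-2})\big).
\end{equation}

Let $S_j'$ be the derivative of $S_j[z]$ at $z=0$. Take the adjoint of (\ref{twist}) with $\sigma'=-\sigma$, expand to first order using $v_{ij}^2\le C\ell_{ij}$, and integrate against $w$. This gives
\[
[S_j^*,Y_i^\sigma]=\sigma v_{ij}\,S_j'^*\,Y_i^\sigma+\cO_*(\ell_{ij}+d^{-2}).
\]
The same rules, with each phase replaced by $1$ at a cost $\cO_*(r_{ij}^{-1})$, give $[X_i^\sigma,S_j'^*]=\cO_*(r_{ij}^{-1})$. Then (\ref{norm}) yields
\begin{align*}
\avg{S_iS_j^*}&=v_{ij}\avg{S_j'^*M_i}+\cO_*(\ell_{ij}+d^{-2})\\
&=v_{ij}\avg{S_j'^*}+\cO_*(\ell_{ij}+d^{-2}).
\end{align*}
The second line uses the Cauchy--Schwarz inequality and $v_{ij}/d\le v_{ij}^2+d^{-2}$.

It remains to compute $\avg{S_j'}$. The contour shift that led to (\ref{KMS}) now gives $Y_j^\sigma[z]e^{-\beta H}=e^{-\sigma\beta z}e^{-\beta H}\tilde Y_j^\sigma[z]$. Therefore
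\[
\avg{S_j[z]}=\sum_\sigma\sigma\,(e^{\sigma\beta z}-1)\,\avg{X_j^\sigma[z]\,Y_j^\sigma[z]} .
\]
Hence $\avg{S_j'}=\beta\avg{M_j}=\beta+\cO(d^{-1})$. This proves (\ref{Sb}).

\section{Magnetic transparency: insertion of a flux quantum}

\subsection{Fluctuations of the winding numbers}

We treat plate $A$ in the presence of $B$; the roles can be exchanged. Let $p$ run over the centres of the plaquettes of $\mathbb{Z}^2$. Let $W_p\in\mathbb{Z}$ be the winding number of the world lines of $A$ around the line $\by=p$, counted with their charges. We show that for every $\bD\in\mathbb{Z}^2$ with $|\bD|\le d$ and every real $\chi$,
\begin{equation}\label{wind}
\Big\langle\Big(\sum_p\chi_p(W_p-W_{p+\bD})\Big)^2\Big\rangle\le C\|\chi\|^2 .
\end{equation}
This holds for both statistics and does not require (\ref{M}). Only finitely many $p$ contribute.

We first build a flux tube of bounded energy. Let $\delta(x)$ be the distance from $x$ to $[-a-1,0]$. For $|\mathbf{s}|\le1/8$ and $d/4\le\varrho\le d/2$, consider the arc
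\[
\by=p+(1+\delta(x))\,\mathbf{s},\qquad \delta(x)\le\varrho .
\]
Join its ends by two segments to those of its translate by $\bD$. The closed curve so obtained avoids the smeared bonds of $A$ and does not reach $B$. With a suitable orientation, the flux of $\bj_0$ through it is $W_p-W_{p+\bD}$.

Let $\bb_p$ be the unit flux line along this curve, averaged uniformly over $\mathbf{s}$ and $\varrho$. This field is divergence free. The arcs contribute $\cO((1+\delta(x))^{-2})$ inside cones. The segments contribute $\cO(d^{-2})$ within a distance $Cd$, because their starting points have density $\cO(d^{-3})$. Regarding $p$ as a point of the plane $x=0$, we get
\begin{equation}\label{b}
|\bb_p(\br)|\le C(1+|\br-p|)^{-2}+C(1+|\br-p-\bD|)^{-2}.
\end{equation}

Put $\bmm=\curl(-\nabla^2)^{-1}\bj_0$. The static current contributes $(4\pi/\beta c^2)\int|\bmm|^2$ to $\|\xi\|^2$, and Amp\`ere's law gives $\int\bb_p\cdot\bmm=W_p-W_{p+\bD}$. Let $h_p\in\cH$ be the static current for which $\bmm=\frac12\beta c^2\bb_p$. Then
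\[
(h_p,\xi)=2\pi(W_p-W_{p+\bD}),\qquad
\mathcal{V}_{pp'}:=(h_p,h_{p'})=\pi\beta c^2\int d\br\;\bb_p\cdot\bb_{p'} ,
\]
and (\ref{b}) implies
\begin{equation}\label{gram}
|\mathcal{V}_{pp'}|\le C\sum_{n=0,\pm1}(1+|p-p'+n\bD|)^{-1}.
\end{equation}

Since $(h_p,\xi)\in2\pi\mathbb{Z}$ on every path, the weight $\int\mu\,e^{i\Phi(\xi)}$ is invariant under $\Phi\to\Phi\pm h_p$. For an integer combination $h'$ of the $h_p$, the Gaussian shift formula then gives
\[
\EE\,e^{\Phi(h')}=e^{\|h'\|^2/2},\qquad \EE\,e^{\Phi(h')}\Phi(h)=(h',h)\,e^{\|h'\|^2/2}.
\]
Thus $U_p=e^{-\mathcal{V}_{pp}/2}\sinh\Phi(h_p)$ satisfies
\[
\EE\,U_p\Phi(h)=(h_p,h),\qquad \EE\,U_pU_{p'}=\sinh\mathcal{V}_{pp'} .
\]
Take $h=\sum_p\chi_ph_p$ and expand $\EE(\Phi(h)-\sum_p\chi_pU_p)^2\ge0$. With (\ref{dual}) this gives
\[
\avg{(h,\xi)^2}\le\sum_{p,p'}\chi_p\chi_{p'}\,(\sinh\mathcal{V}_{pp'}-\mathcal{V}_{pp'}).
\]
By (\ref{gram}) the last kernel is $\cO(|\mathcal{V}_{pp'}|^3)$. It is summable in two dimensions, uniformly in $\bD$. This proves (\ref{wind}).

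\subsection{The magnetic force}

Assume (\ref{M}). We show that for square-summable $\theta$ on the laterally infinite slabs,
\begin{equation}\label{Q}
|Q(\theta)|\le C\big(\|\curl\theta\|^2+d^{-2}\|\theta\|^2\big).
\end{equation}
At wave number $1/d$, a Meissner effect would instead give a response of order $d^{-1}\|\theta\|^2$.

The form $\tilde Q(\theta)=Q(\theta)+C\|\curl\theta\|^2$, with the norm taken on the finite plates, is nonnegative and gauge invariant. It suffices to bound it from above. Since $\tilde Q^{1/2}$ is a seminorm, we may treat one plate at a time.

Let $\theta^0$ vanish on the bonds normal to the plate and copy, in every layer, the values of $\theta$ in the inner layer. Gauging away the normal components turns $\theta-\theta^0$ into a field of norm at most $C\|\curl\theta\|$. By (\ref{fsum}), $\tilde Q(\theta-\theta^0)\le C\|\curl\theta\|^2$.

Next, $N(\theta^0)=\sum_p\Theta_pW_p$, where $\Theta$ is the curl of $\theta$ in the inner layer. Every flux pattern on a finite layer is a curl, so $\tilde Q(\theta^0)$ is a nonnegative quadratic form in $\Theta$. Let $\Upsilon(\bk)$ be the average of $|1-e^{i\bk\cdot\bD}|^2$ over the integer vectors with $|D_1|,|D_2|\le d/2$. On the Brillouin zone, $\Upsilon(\bk)\ge C^{-1}\min(1,k^2d^2)$. Define
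\[
\hat\chi^{\bD}(\bk)=(1-e^{i\bk\cdot\bD})\,\hat\Theta(\bk)/\Upsilon(\bk).
\]
Then $\Theta_p$ is the average over $\bD$ of $\chi^{\bD}_p-\chi^{\bD}_{p-\bD}$. By convexity and (\ref{wind}), $\tilde Q(\theta^0)$ is at most $C$ times the average of $\|\chi^{\bD}\|^2$. That average is
\[
\int\frac{d\bk}{(2\pi)^2}\frac{|\hat\Theta|^2}{\Upsilon}\le C\big(\|\curl\theta\|^2+d^{-2}\|\theta\|^2\big),
\]
because $|\hat\Theta|\le Ck|\hat\theta|$. This proves (\ref{Q}).

The integrand of (\ref{fmag}) equals $\frac14[Q(\theta^A_{\bz l}+\theta^B_{\bz l})-Q(\theta^A_{\bz l}-\theta^B_{\bz l})]$. By the scaling of the Poisson kernel, these fields have $\|\theta\|^2\le Cd^{-2}$ and $\|\curl\theta\|^2\le Cd^{-4}$. The integrand is therefore $\cO(d^{-4})$.

For $\bz\notin[0,L]^2$ we use instead $|Q(\theta)|\le C\|\theta\|^2$, which follows from (\ref{M}) and (\ref{fsum}) with the norm taken on the finite plates. At fixed $d$ the integral over these $\bz$ grows at most like $L$. Hence
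\begin{equation}\label{magres}
\limsup_{L\to\infty}|f_L^{\rm mag}|\le Cd^{-4}.
\end{equation}

\subsection{The semi-classical regime}

We now prove (\ref{M}) in case (c). The constants in this subsection do not depend on $J\le1$.

Write $2\cS=\beta\,\bar q\cdot v\bar q+\|\xi_\perp\|^2$, where $\xi_\perp$ is the projection of $\xi$ on the complement $\cH_\perp$ of the static charges. Keep the local term $\beta v_0\sum_i\bar q_i^2$. Represent the rest by a Gaussian vector $\varphi$ of covariance $\beta(v-v_0)$ and an independent standard Gaussian process $\Psi$ on $\cH_\perp$. In the external field $s\theta$, $Z$ is the Gaussian mean of
\[
\mathcal{Z}=\int\mu(d\cL)\exp\Big(-\frac{\beta v_0}2\sum_i\bar q_i^2+i\bar q(\varphi)+i\Psi(\xi_\perp)+isN(\theta)\Big).
\]

For $J=0$ this is a product of site weights $z_i(\varphi_i)$. Each is the convolution of $|\sum_ne^{-\beta\epsilon_i(n)+i|n|\varphi_i}|^2$ with a Gaussian of variance $\beta v_0$, where $|n|$ is the particle number. A periodized Gaussian is bounded below, so $z_i\ge C^{-1}$.

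For $J>0$ the jumps of a path join the sites into connected polymers. Traces of even operators on disjoint sets of sites factorize, and $\xi_\perp$ and $N(\theta)$ are additive. Thus $\mathcal{Z}/\prod_iz_i$ is the partition function of a gas of non-overlapping polymers. Those with $n$ jumps that contain a given site have total absolute activity at most $(CJ)^n$.

We use the Koteck\'y--Preiss theorem \cite{KP} in the following form. Suppose that the absolute activities of the polymers through any site, weighted by $e^{\#\text{sites}+\#\text{jumps}}$, sum to at most $1$. Then the logarithm of the partition function is an absolutely convergent sum over clusters, and the clusters through any site, weighted by $e^{\#\text{jumps}}$, have absolute sum at most $1$.

Let $|\cC|$ be the number of jumps in a cluster $\cC$. Each cluster contains at least one factor $J_\alpha$. For small $J$ we therefore have $\mathcal{Z}=e^{\cF}\prod_iz_i$, with
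\begin{equation}\label{clus}
\cF=\int\kappa(d\cC)\,e^{i\Psi(\xi_\cC)+isN_\cC(\theta)},\qquad
\sup_i\int_{\cC\ni i}|\kappa|(d\cC)\,e^{|\cC|}\le CJ .
\end{equation}
The measure $\kappa$ depends on $\varphi$ but not on $\Psi$ or $s$. Charge conjugation shows that $\cF$ is real.

We need the two estimates
\begin{equation}\label{two}
\int|\kappa|(d\cC)\,N_\cC(\theta)^2\le CJ\|\curl\theta\|^2,\qquad
I:=\int|\kappa|(d\cC)\,(h,\xi_\cC)^2\le CJ\|h\|^2 .
\end{equation}
The first follows from (\ref{clus}) and Stokes' formula, since the loops of $\cC$ are spanned by at most $C|\cC|^2$ plaquettes within a distance $C|\cC|$.

For the second, (\ref{S1}) and the continuity equation give, for any superposition of paths,
\[
\|\xi_\perp\|^2\le\frac{4\pi}\beta\int d\br\Big[\sum_{n\ne0}\frac{|\bj_n|^2}{\omega_n^2}+\frac{|\bmm'|^2}{c^2}\Big]
\qquad\text{whenever }\curl\bmm'=\bj_0 .
\]
For a cluster, take for $\bmm'$ a spanning surface smeared with $u$. Then $|\bj_n|$ and $|\bmm'|$ are at most $C|\cC|^2\,1_\cC$, where $1_\cC$ is the indicator of a ball of radius $C|\cC|$ centred on the cluster. Consequently
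\[
I\le\|h\|\,\Big\|\int|\kappa|(d\cC)(h,\xi_\cC)\,\xi_\cC\Big\|
\le C\|h\|\,\Big\|\int|\kappa|(d\cC)\,|(h,\xi_\cC)|\,|\cC|^2\,1_\cC\Big\|_{L^2}.
\]
At each point, the square of the last integral is at most
\[
\int|\kappa|(d\cC)\,|\cC|^7\,1_\cC\;\cdot\int|\kappa|(d\cC)\,(h,\xi_\cC)^2\,|\cC|^{-3}\,1_\cC .
\]
The first factor is $\cO(J)$ by (\ref{clus}), and the second has integral $\cO(I)$ over space. So $I\le C\|h\|(JI)^{1/2}$, which proves (\ref{two}).

Let $\EE'$ be the expectation for the Gaussian measure reweighted by $\mathcal{Z}>0$ at $s=0$. Then
\[
-Q(\theta)=\EE'\big[\partial_s^2\cF+(\partial_s\cF)^2\big].
\]
The first term is $\cO(J\|\curl\theta\|^2)$ by (\ref{two}). For the second we condition on $\varphi$. Reversal of the imaginary time preserves $\mu$, because the $J_\alpha$ are real. It also preserves $\bar q$ and $\|\xi_\perp\|$, and it changes the sign of $N(\theta)$. The conditional mean of $\partial_s\cF$ therefore vanishes.

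For small $J$, (\ref{two}) bounds the Hessian of $\cF$ in $\Psi$ by $\frac12$. The Brascamp--Lieb inequality \cite{BL} then bounds the conditional variance of any function by twice its mean square gradient. (Apply it to finite-dimensional projections of $\Psi$ and pass to the limit in (\ref{clus}).) By (\ref{two}), $\|\nabla_\Psi\partial_s\cF\|\le CJ\|\curl\theta\|$. This proves (\ref{M}).

\section{The asymptotic force}

Conditions (b), (c) and (d) all imply (\ref{magres}), so it remains to evaluate (\ref{fel}). Put $g^\pm=g^A_{\bz}\pm g^B_{\bz}$. The integrand is $\frac14[\avg{\bar q(g^+)^2}-\avg{\bar q(g^-)^2}]$.

Let $G^\pm$ be the potential of the surface charges $\Sigma^\pm(\by-\bz)$ on the plane $x=0$ and $\pm\Sigma^\pm(\by-\bz)$ on the plane $x=d$, where
\[
\hat\Sigma^+(\bk)=\frac{k}{4\pi\cosh(kd/2)},\qquad \hat\Sigma^-(\bk)=\frac{k}{4\pi\sinh(kd/2)} .
\]
The Coulomb potential has lateral transform $2\pi e^{-k|x|}/k$. Hence $G^\pm=p_{\bz}$ for $x\le0$ and $G^\pm=\pm p_{\bz}$ for $x\ge d$, so that $u*G^\pm=g^\pm$ on the sites. Moreover
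\begin{equation}\label{energies}
\cE^\pm:=\cE(G^\pm)=\int\frac{d\bk}{(2\pi)^2}\frac{k}{\pi(e^{kd}\pm1)},\qquad
\cE^-=\frac{\zeta(3)}{\pi^2d^3},\quad \cE^+=\frac34\,\cE^- .
\end{equation}
We have $\sum_\alpha(\nabla_\alpha g^\pm)^2\le Cd^{-4}$, so (\ref{equal}) and (\ref{upper}) give
\begin{equation}\label{up}
\beta\avg{q(g^\pm)^2}\le\beta\avg{\bar q(g^\pm)^2}+Cd^{-4}\le\cE^\pm+Cd^{-4}.
\end{equation}

For the lower bound, let $\chi_i=\Sigma^\pm(\by_i-\bz)$ on the inner layer of $A$, $\chi_i=\pm\Sigma^\pm(\by_i-\bz)$ on the inner layer of $B$, and $\chi_i=0$ elsewhere. Expand $\avg{VV^*}\ge0$ with $V=\beta^{-1}\sum_i\chi_iS_i-q(g^\pm)$:
\[
\beta\avg{q(g^\pm)^2}\ge2\,\mathrm{Re}\sum_i\chi_i\avg{S_i\,q(g^\pm)}-\frac1\beta\sum_{i,j}\chi_i\chi_j\avg{S_iS_j^*} .
\]
At $d=1$, $\hat\Sigma^-$ is a Schwartz function and $\hat\Sigma^+$ is $|\bk|$ times a Schwartz function. By scaling,
\[
|\Sigma^\pm(\by)|+d\,|\nabla\Sigma^\pm(\by)|\le C(d+|\by|)^{-3}.
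\]
The same bound, centred at $\bz$, holds for $|\nabla_\alpha g^\pm|$. Also $\sum_i|\chi_i|\le C/d$ and $|g^\pm|\le Cd^{-2}$. The errors in (\ref{Sa}) and (\ref{Sb}) thus add up to $\cO(d^{-4+\eta/2}\ln^2d)$, and
\begin{equation}\label{low}
\beta\avg{q(g^\pm)^2}\ge2\sum_i\chi_ig_i^\pm-\sum_{i,j}\chi_iv_{ij}\chi_j-Cd^{-4+\eta}.
\end{equation}

Let $\bz$ lie in $[0,L]^2$ at a distance at least $\sqrt L$ from the edge. As $L\to\infty$, the sums in (\ref{low}) approach their values for infinite plates, uniformly in $\bz$. Replace each site of an inner layer by the adjacent unit square of the plane $x=0$ or $x=d$. This changes the Coulomb kernel by $\cO(r_{ij}^{-2})$. With the bound on $\nabla\Sigma^\pm$ we find
\[
\sum_jv_{ij}\chi_j=g_i^\pm+\cO(d^{-3}\ln d),\qquad \sum_i\chi_ig_i^\pm=\cE^\pm+\cO(d^{-4}).
\]
The right side of (\ref{low}) is therefore $\cE^\pm+\cO(d^{-4+\eta})$. Together with (\ref{up}) this gives
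\begin{equation}\label{screen}
\beta\avg{q(g^\pm)^2}=\cE^\pm+\cO(d^{-4+\eta}),\qquad
\beta\avg{\bar q(g^\pm)^2}=\cE^\pm+\cO(d^{-4+\eta}).
\end{equation}
These are the charge fluctuations of two ideal conductors.

For the remaining $\bz$, both variances lie between $0$ and $C\|g^\pm\|^2$, by section 3.3. Those $\bz$ contribute $o(L^2)$ to the integral in (\ref{fel}). Hence every limit point of the electrostatic force equals
\[
\frac{\pi}{2\beta}(\cE^+-\cE^-)+\cO(d^{-4+\eta})=-\frac{\zeta(3)}{8\pi\beta d^3}+\cO(d^{-4+\eta}).
\]
The first relation of (\ref{screen}) gives case (a). The second, with (\ref{magres}), gives cases (b), (c) and (d). The theorem is proved.

\section{Concluding remarks}

\begin{itemize}
\item The universal amplitude has two causes, and neither involves the conductivity. Unit charges have finite energy, so the plates reflect slowly varying static electric fields. Flux quanta have finite energy in a plate of finite thickness, so the plates cannot expel slowly varying static magnetic fields. The electric result (\ref{screen}) and the bound (\ref{wind}) hold for both statistics and all parameters, with the photons present.

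\item The theorem is asymptotic, and its constants can be very large. The constant in (\ref{wind}) contains $e^{\mathcal{V}_{pp}}$, with $\mathcal{V}_{pp}$ of order $\beta c^2$. A superconductor may thus follow the plasma model, and a good insulator the dielectric formula, at all distances of practical interest. The constants are not uniform as $\beta\to\infty$, so the crossover to the vacuum force raised in \cite{MB} is not settled here.

\item Compared with the formal derivations \cite{MB,BM08}, the proof needs a lattice and charge symmetry, imposes neutrality only on average, and loses a factor $d^\eta$ in the remainder. For fermions coupled to photons outside the semi-classical regime, (\ref{M}) remains a hypothesis. It excludes a divergent orbital paramagnetic response, which our argument does not control.
\end{itemize}

\end{document}
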